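# On the Subpacketization of Linear Centralized Coded Caching Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When each of $K$ users caches a fraction $t/K$ of a library of $N$ files, the Maddah-Ali–Niesen scheme attains the rate $(K-t)/(t+1)$ by splitting every file into $\binom Kt$ packets. This number of packets is known to be necessary for placement delivery arrays. At a slightly higher rate, however, linear coded placement is known to save an exponential factor over the standard array construction. In this paper we prove that no such saving is possible at, or polynomially close to, the Maddah-Ali–Niesen rate. There is an absolute constant $c$ such that, if $N\ge K^{c}$, every linear scheme whose rate is at most $(K-t)/(t+1)+K^{-c}$ needs at least $(1-1/K)\binom Kt$ packets. The field is arbitrary, the caches may mix different files, and the delivery may depend on the requests in any way. The tolerance $K^{-c}$ cannot be replaced by $O(1/K)$.

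**Index Terms:** Centralized coded caching, coded placement, linear codes, subpacketization, placement delivery array.

## I. Introduction

Coded caching uses the memories of the users to make one transmission useful to many of them. For $K$ users, $N$ files and caches of $M=tN/K$ files, the scheme of Maddah-Ali and Niesen (MN) [1] has rate
$$R_t=\frac{K-t}{t+1}.$$
For $N\ge K$, this rate is optimal under uncoded placement [3], and it is within a factor of about two of optimal in general [4]. Its drawback is the number $F=\binom Kt$ of packets per file, called the subpacketization.

Yan, Cheng, Tang and Chen [2] asked whether this cost is necessary. They introduced the placement delivery array (PDA), which describes the schemes with two properties:

- S1. Each user stores the same uncoded packets of every file.
- S2. Each transmission is a sum of requested packets and is decoded on its own.

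They proved that a regular PDA of rate $R_t$ has $F\ge\binom Kt$. They also constructed PDAs with exponentially fewer rows whose rate exceeds $R_t$ by only $O(1/K)$. The lower bound was extended to all PDAs in [5]. Do Duc, Shao and Xing [6] asked the same question for uncoded placement and treated a symmetric class of schemes. Further converse results under S1 and S2 appear in [7], [8].

These arguments count uncoded packets, so they say nothing about caches that store linear combinations. Such caches do help. They lower the rate for small libraries [15]. Moreover, Cheng, Li, Tang and Wei [9] used them to attain the rate of the construction in [2] with a further exponential reduction of $F$. It is therefore natural to hope that linear coding can attain the MN rate itself with few packets. To our knowledge, no superpolynomial lower bound on $F$ was known for coded placement.

In this paper we drop both S1 and S2 and assume only linearity. We prove that $(1-o(1))\binom Kt$ packets remain necessary, even if the rate may exceed $R_t$ by an inverse polynomial in $K$. The closest result in spirit is the exponential lower bound of Alrabiah and Guruswami [10] for minimum storage regenerating codes. Their proof uses invertible maps that preserve subspaces exactly, and our method is different.

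Our main tool is the Harder–Narasimhan filtration [11] of a vector space with a family of subspaces [12]. The sum of its squared slopes, familiar from [13], serves as a potential. We split each file $K$ times, once for each user, and show that the dimensions of the pieces follow the uniform distribution on $t$-subsets of users. The difficulty is that a direct estimate lets the error double at each split, which would give only a polynomial bound on $F$. We smooth the splits and choose their order so that the total error grows only polynomially. We also reveal a random set of files to decouple the others, an idea known as pinning [14].

Section II gives the model and the main theorem. Section III develops the linear algebra. Section IV reduces a scheme to a structure called an exchange family, and Section V bounds the size of such a family. Section VI compares the bound with known schemes, and Section VII concludes.

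**Notations:** We write $[K]=\{1,\dots,K\}$ and $x_+=\max\{x,0\}$. Throughout, $K\ge2$. The symbol $O^*(x)$ denotes a quantity of absolute value at most $K^{C}x$ for an absolute constant $C$. When an error parameter $\eta$ has been specified, $x\lesssim y$ means $x\le y+O^*(\eta)$, and $x\approx y$ means $x=y+O^*(\eta)$.

## II. Network Model and Main Result

A server stores $N$ files, each consisting of $F$ symbols of a field $\mathbb F$. It fills the caches of $K$ users, receives a request $\mathbf d\in[N]^K$, and broadcasts one signal. Let $L$ be the $NF$-dimensional space of linear forms in the library. Let $W_n\subseteq L$ be the space of forms in file $n$, and put $W_U=\sum_{n\in U}W_n$.

**Definition 1.** An *$F$-division linear scheme* of rate $R$ consists of subspaces $Z_1,\dots,Z_K\subseteq L$ of dimension at most $MF$ and, for each $\mathbf d$, a subspace $X_{\mathbf d}\subseteq L$ of dimension at most $RF$, such that
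$$W_{d_k}\subseteq Z_k+X_{\mathbf d}\qquad\text{for all }k\in[K].$$

Here $Z_k$ is the cache of user $k$ and $X_{\mathbf d}$ is the signal. The definition includes all PDAs and the schemes of [9], [15]. The signal may involve files that nobody requested.

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $K>t\ge1$ and $h\ge1$ be integers, let $N\ge3Kh^9$, and let $M=tN/K$. Every $F$-division linear scheme of rate $R\le R_t+h^{-3}$, over any field, satisfies
$$F\ge\left(1-K^Ch^{-1/2}\right)\binom Kt .$$

We may assume that $C$ is an integer. Taking $h=K^{2C+2}$ and $h=4^KK^{2C}$ gives the two parts of the next statement.

**Corollary 1.** There is an absolute constant $c$ such that the following hold for linear schemes with $M=tN/K$.

1. If $N\ge K^c$ and $R\le R_t+K^{-c}$, then $F\ge(1-1/K)\binom Kt$.
2. If $N\ge2^{cK}$ and $R\le R_t$, then $F\ge\binom Kt$.

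## III. Subspace Systems

A *system* $\mathbf V=(V;Z_1,\dots,Z_K)$ is a finite-dimensional vector space with $K$ subspaces. For a subspace $E\subseteq V$ and nonnegative weights $w=(w_k)$, put
$$z_k(E)=\dim(E\cap Z_k),\qquad \deg_wE=\sum_kw_kz_k(E).$$
We omit $w$ when all weights equal 1. The *slope* of $E\ne0$ is $\deg_wE/\dim E$. A system is *semistable* if no nonzero subspace has larger slope than $V$.

Subspaces and quotients become systems by taking intersections and images. Then $z_k(E/E')=z_k(E)-z_k(E')$ for $E'\subseteq E$. For arbitrary $E,E'$ we have
$$z_k(E+E')+z_k(E\cap E')\ge z_k(E)+z_k(E').\tag{1}$$
A chain $0=V_0\subseteq\dots\subseteq V_m=V$ has the *graded system* $\bigoplus_aV_a/V_{a-1}$. Write $\operatorname{gr}_aE$ for the image of $E\cap V_a$ in $V_a/V_{a-1}$. Then
$$\dim E=\sum_a\dim\operatorname{gr}_aE,\qquad z_k(E)\le\sum_az_k(\operatorname{gr}_aE).\tag{2}$$

By (1), there is a largest subspace of maximum slope. Take it as $V_1$ and repeat in $V/V_1$. This gives the *Harder–Narasimhan (HN) chain* for $w$, whose quotients are semistable with dimensions $v_a$ and slopes $\sigma_1>\sigma_2>\cdots$. Let $V^{>\sigma}$ be the member of the chain that comprises the quotients of slope greater than $\sigma$. Put $\Phi_w(\mathbf V)=\sum_av_a\sigma_a^2$.

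**Lemma 1.** The HN chain has the following properties.

(a) Every subspace satisfies $\deg_wE\le\sum_a\sigma_a\dim\operatorname{gr}_aE$. The maximum of $\deg_wE-\sigma\dim E$ is $\sum_av_a(\sigma_a-\sigma)_+$, and $V^{>\sigma}$ is the smallest maximizer.

(b) Nonzero quotients of $V^{>\sigma}$ have slope greater than $\sigma$. Nonzero subspaces of $V/V^{>\sigma}$ have slope at most $\sigma$. The formation of $V^{>\sigma}$ commutes with direct sums.

(c) Passing to the graded system of any chain does not decrease $\Phi_w$.

(d) Let $\mathbf V$ be semistable of slope $\sigma$ for $w$, and let $p=\dim Z_i/\dim V$. If nonnegative weights $w'$ arise by adding a real number $\lambda$ to $w_i$, then
$$\Phi_{w'}(\mathbf V)\le\left((1-p)\sigma^2+p(\sigma+\lambda)^2\right)\dim V .$$

*Proof.* Parts (a) and (b) follow from (2) and the semistability of the quotients. By (a),
$$\Phi_w=2\int_0^\infty\max_E(\deg_wE-\sigma\dim E)\,d\sigma,$$
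so (2) gives (c). In (d), the HN slopes for $w'$ lie between $\sigma$ and $\sigma+\lambda$ and have mean $\sigma+\lambda p$. The claim follows by convexity. ∎

**Definition 2.** Fix a level $b\ge0$. A system is *$\eta$-bounded* if $\deg E\le b\dim E+\eta$ for every subspace $E$. A subspace is *$\eta$-tight* if $\deg E\ge b\dim E-\eta$. A system is *$\eta$-balanced* if it is $\eta$-bounded and the whole space is $\eta$-tight.

A *$j$-map* from $\mathbf S=(S;D_1,\dots,D_K)$ to $\mathbf V$ is a linear map $A:S\to V$ with $AD_k\subseteq Z_k$ for all $k\ne j$.

**Lemma 2.** Let $\mathbf V$ be $\eta$-bounded at level $b$.

(a) If $E,E'$ are $\eta$-tight, then $z_k(E+E')\le z_k(E)+z_k(E')+4\eta$ for every $k$.

(b) Let $\mathbf S$ be $\eta$-balanced at level $b+1$. Let $A$ be a $j$-map from $\mathbf S$ to $\mathbf V$ with image $I$ and rank $\rho$. Then
$$(\rho-\dim AD_j)+z_j(I)+\sum_{k\ne j}\big(z_k(I)-\dim AD_k\big)\le3\eta,\tag{3}$$
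and every term on the left is nonnegative. Moreover, $I$ and $\ker A$ are $2\eta$-tight at their respective levels.

*Proof.* The sum over $k$ of the slacks in (1) is at most $4\eta$, which gives (a). For (b), we have
$$(b+1)\rho-2\eta\le\deg S-\deg\ker A=\sum_k\dim AD_k\le\rho+\deg I\le(b+1)\rho+\eta .$$
All the claims follow from this chain and the tightness of $S$. ∎

The next lemma shows that tight complements force the subspaces $Z_i$ themselves to be tight.

**Lemma 3.** Let $\mathbf V$ be $\eta$-balanced at a level $b\le K$. Suppose that for each $k$ there is an $\eta$-tight subspace $I_k$ with $z_k(I_k)\le\eta$ and $\dim I_k+\dim Z_k\ge\dim V-\eta$. Then every $Z_i$ is $O^*(\eta)$-tight.

*Proof.* Put $m=\dim V$ and $z=\dim Z_i$. We have $\dim I_k\approx m-\dim Z_k$ and $\deg V\approx bm$. By Lemma 2(a),
$$z_i(I_k)\gtrsim z_i(I_i+I_k)\ge\dim(I_i+I_k)+z-m\approx\dim I_k-\dim(I_i\cap I_k).$$
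The subspaces $I_i\cap I_k$ and $I_i\cap Z_k$ of $I_i$ meet in dimension at most $\eta$. Hence $z_i(I_k)\gtrsim\dim I_k-\dim I_i+z_k(I_i)$. Sum over $k$ and use the tightness of $I_i$ to obtain
$$\sum_{k\ne i}z_i(I_k)\gtrsim(K-b)z.\tag{4}$$

Give user $i$ weight $3/2$ and the other users weight 1. Write the HN slopes as $b+s_a$, and put
$$p_a=\frac{\dim\operatorname{gr}_aZ_i}{v_a},\qquad\langle E\rangle=\sum_as_a\dim\operatorname{gr}_aE .$$
Then $\langle V\rangle\approx z/2$, and Lemma 1(a) gives $\langle I_k\rangle\gtrsim z_i(I_k)/2$. Each member $V_a$ of the chain satisfies
$$\dim(V_a\cap I_k)+\dim(V_a\cap Z_k)\le\dim V_a+\eta,$$
with approximate equality for $V_a=V$. Summation by parts therefore gives $\langle I_k\rangle+\langle Z_k\rangle\lesssim\langle V\rangle$. Also,
$$\sum_{k\ne i}\langle Z_k\rangle=\sum_av_as_a\left(b+s_a-\tfrac32p_a\right)\approx\frac{bz}2+\sum_av_a\left(s_a^2-\tfrac32s_ap_a\right).$$
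Combining these relations with (4) and $z=\sum_av_ap_a$, we get
$$\sum_av_a\left[p_a(1-s_a)\left(\tfrac12-s_a\right)+(1-p_a)s_a^2\right]\lesssim0 .$$
Now $(1-s)(\frac12-s)\ge\frac12(\frac12-s)$ for all real $s$. Boundedness and Lemma 1(a) give $\sum_av_a(s_a-\frac12)_+\le\eta$. Therefore
$$\sum_av_ap_a\left(\tfrac12-s_a\right)_+=O^*(\eta),\qquad\sum_av_a(1-p_a)s_a^2=O^*(\eta).$$

Let $E=V^{>b+1/4}$. By these two estimates, $E\cap Z_i$ has codimension $O^*(\eta)$ in both $E$ and $Z_i$. Furthermore,
$$\deg E-b\dim E=\sum_{s_a>1/4}v_a\left(s_a-\tfrac12p_a\right)\ge-\sum_av_ap_a\left(\tfrac12-s_a\right)_+\gtrsim0 .$$
Adding or removing one dimension changes the degree by at most $K$. Thus $Z_i$ is $O^*(\eta)$-tight. ∎

We now define the splitting operation. Let $\tau_a$ and $v_a$ be the HN slopes and dimensions for unit weights. At level $b$, put
$$\operatorname{Var}(\mathbf V)=\sum_av_a(\tau_a-b)^2,\qquad\delta_i(\mathbf V)=\sum_a\tau_a\dim\operatorname{gr}_aZ_i-\deg Z_i .$$
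Lemma 1(a) gives $\delta_i\ge0$. From the definitions,
$$\sum_i\delta_i=\Phi-\sum_i\deg Z_i,\qquad\operatorname{Var}=\Phi-2b\deg V+b^2\dim V.\tag{5}$$
The *$i$-cut* of $\mathbf V$ at level $b$ is the subspace $V'=V^{>b+1/2}$, computed with weight 2 on user $i$ and weight 1 on the others.

**Lemma 4.** The $i$-cut has the following properties.

(a) $\operatorname{Var}(V'\oplus V/V')\le\operatorname{Var}(\mathbf V)+2\delta_i$.

(b) $\big(\dim V'-z_i(V')\big)+z_i(V/V')\le4\big(\operatorname{Var}(\mathbf V)+2\delta_i\big)$.

(c) If $S'$ is the $i$-cut of $\mathbf S$ at level $b+1$, then $AS'\subseteq V'$ for every $j$-map $A$ from $\mathbf S$ to $\mathbf V$ with $j\ne i$.

*Proof.* Let $w$ be the weights defining the cut, and put $z=\dim Z_i$. Denote the HN data for $w$ by $v'_a,\sigma_a$, and let $p_a$ be the relative dimension of the $i$-th subspace in the $a$-th quotient.

Apply Lemma 1(c),(d) with $\lambda=1$ to the unit-weight HN chain. Also apply Lemma 1(a) to $Z_i$ with the weights $w$. These give
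$$\sum_av'_a\sigma_a^2\le\Phi+2(\delta_i+\deg Z_i)+z,\qquad\sum_av'_a\sigma_ap_a\ge\deg Z_i+z .$$
Consequently,
$$\Psi:=\sum_av'_a\left[(1-p_a)\sigma_a^2+p_a(\sigma_a-1)^2\right]\le\Phi+2\delta_i .$$
Lemma 1(c),(d) with $\lambda=-1$ gives $\Phi(V'\oplus V/V')\le\Psi$. Together with (5), this proves (a).

Since $\sum_av'_a(\sigma_a-p_a)=\deg V$, the bound on $\Psi$ can be written as
$$\sum_av'_a\left[(1-p_a)(\sigma_a-b)^2+p_a(\sigma_a-1-b)^2\right]\le\operatorname{Var}(\mathbf V)+2\delta_i .$$
The first square is at least $1/4$ on the quotients inside $V'$. The second is at least $1/4$ on the other quotients. This proves (b).

For (c), suppose that the image of $S'$ in $V/V'$ is nonzero. As a quotient of $S'$, it has $w$-slope greater than $b+3/2$. Only the $j$-th subspace can fail to be respected by $A$, and $w_j=1$. So, as a subspace of $V/V'$, it has slope greater than $b+1/2$. This contradicts Lemma 1(b). ∎

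## IV. From Caching Schemes to Exchange Families

Let $B=\mathbb Z_{2K+1}$. The *cyclic requests* are the vectors $(s+1,\dots,s+K)$ with $s\in B$. Let $\mathcal D$ be the set of vectors in $B^K$ with distinct entries that differ from a cyclic request in at most one coordinate. Then $|\mathcal D|=O^*(1)$. Since $\mathcal D$ is invariant under shifts, each coordinate of a uniform element of $\mathcal D$ is uniform on $B$.

**Definition 3.** An *exchange family* of size $F$ and error $\eta$ consists of systems $\mathbf V_n$ $(n\in B)$, systems $\mathbf S_{\mathbf d}$ $(\mathbf d\in\mathcal D)$, and $j$-maps $A_{\mathbf d,j}:\mathbf S_{\mathbf d}\to\mathbf V_{d_j}$ $(j\in[K])$, satisfying the following conditions.

- C1. Each $\mathbf V_n$ is $\eta$-balanced at level $t$, and $|\dim V_n-F|\le\eta$.
- C2. Each $\mathbf S_{\mathbf d}$ is $\eta$-balanced at level $t+1$.
- C3. The rank of $A_{\mathbf d,j}$ is at least $\dim D_j-\eta$ and at least $\dim V_{d_j}-z_j(V_{d_j})-\eta$, where $D_j$ is the $j$-th subspace of $\mathbf S_{\mathbf d}$.

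**Example 1.** Give $V_n$ a basis indexed by the $t$-subsets of $[K]$, and give $S_{\mathbf d}$ a basis indexed by the $(t+1)$-subsets. In each space, let the $k$-th subspace be spanned by the sets containing $k$. Let $A_{\mathbf d,j}$ delete $j$ from the sets containing it and send the other sets to zero. This is the MN scheme, viewed as an exchange family of size $\binom Kt$ and error 0.

**Theorem 2.** Every scheme satisfying the hypotheses of Theorem 1 yields an exchange family of size $F$ and error $O^*(F/h)$.

### A. Removing the Heavily Cached Part of the Library

Consider the system $(L;Z_1,\dots,Z_K)$, which has $\deg L\le tNF$. For $U\subseteq[N]$ and $\tau\ge0$, let $E_U^\tau$ be the largest maximizer of $\deg E-\tau\dim E$ among the subspaces $E\supseteq W_U$. It exists by (1), and
$$L/E_U^\tau\ \text{ is }0\text{-bounded at level }\tau.\tag{6}$$

The space $E_U^\tau$ increases with $U$ and decreases with $\tau$. Indeed, let $E=E_U^\tau$ and $E'=E_{U'}^{\tau'}$, where $U\subseteq U'$ and $\tau\ge\tau'$. Comparing $E$ with $E\cap E'$ and applying (1) shows that $E+E'$ is also a maximizer for $(U',\tau')$. Hence $E\subseteq E'$. Note also that $E_U^0=L$, and that $E_U^\tau=W_U$ for $\tau>K$.

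Put $Z_0=0$. For $0\le k\le K$, define
$$u_k^\tau(n\mid U)=\dim(W_n+Z_k+E_U^\tau)-\dim(Z_k+E_U^\tau).$$
This lies in $[0,F]$ and does not increase with $U$. For disjoint sets of files $T$ and $B$, put
$$\xi^\tau=\sum_{k=0}^K\sum_{n\in B}\Big(u_k^\tau(n\mid T)-u_k^\tau\big(n\mid T\cup B\setminus\{n\}\big)\Big).$$

**Lemma 5.** Let $d_1,\dots,d_K\in B$ be distinct, and let bars denote images in $L/E_T^\tau$. Every subspace $Y$ of this quotient satisfies
$$\sum_k\dim\big(Y\cap(\bar Z_k+\bar W_{d_k})\big)\le(\tau+1)\dim Y+\xi^\tau .$$

*Proof.* For $0\le i\le K$, let $E_i$ be the image of $E^\tau_{T\cup\{d_1,\dots,d_i\}}$, and let $E_{K+1}$ be the whole quotient. Let $Y_1,\dots,Y_{K+1}$ be the graded pieces of $Y$ for this chain. By (6), $\deg Y_i\le\tau\dim Y_i$.

Put $C_k=Y\cap(\bar Z_k+\bar W_{d_k})$. For $i>k$, we have $\bar W_{d_k}\subseteq E_{i-1}$, so $\dim\operatorname{gr}_iC_k\le z_k(Y_i)$. For $i=k$, we use $\dim\operatorname{gr}_kC_k\le\dim Y_k$.

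It remains to bound $C_k\cap E_{k-1}$. The codimension of $\bar Z_k\cap E_{k-1}$ in $(\bar Z_k+\bar W_{d_k})\cap E_{k-1}$ equals
$$e_k=u_k^\tau(d_k\mid T)-u_k^\tau(d_k\mid T\cup\{d_1,\dots,d_{k-1}\}).$$
Hence (2) gives $\dim(C_k\cap E_{k-1})\le e_k+\sum_{i<k}z_k(Y_i)$. Add the three bounds, sum over $k$, and use $\sum_ke_k\le\xi^\tau$. ∎

**Lemma 6.** Under the hypotheses of Theorem 1, put $\tau=t+1/h$. There are disjoint sets of files $T$ and $B$, with $|B|=2K+1$, such that $\xi^\tau=O^*(F/h)$ and
$$u_0^\tau(n\mid T\cup B\setminus\{n\})=F-O^*(F/h)\qquad\text{for all }n\in B .$$

*Proof.* Put $Q=h^3$ and $\beta=2K+1$. Order the files at random, and choose $\ell$ uniformly from $\{0,\dots,Q^2-1\}$. Let $T$ consist of the first $\ell\beta$ files and $B$ of the next $\beta$ files. Then $|T|\le N/Q$.

Consider the thresholds $\tau_a=a/Q$ for $0\le a\le m:=KQ+1$. For fixed $a$ and $k$, take the mean of $u_k^{\tau_a}(n\mid U)$ over sets $U$ of a given size and files $n\notin U$. This mean lies in $[0,F]$ and does not increase with $|U|$. Telescoping over $\ell$ gives $\mathbb E\xi^{\tau_a}=O^*(F/Q^2)$. Thus $\xi:=\sum_{a=1}^m\xi^{\tau_a}$ has mean $O^*(F/Q)$.

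Write $E^a=E_T^{\tau_a}$, so that $W_T=E^m\subseteq\dots\subseteq E^0=L$. Put $v_a=\dim(E^{a-1}/E^a)$. The optimality of $E^{a-1}$ and $E^a$ gives
$$\tau_{a-1}v_a\le\deg(E^{a-1}/E^a)\le\tau_av_a.\tag{7}$$

Let $\mathbf d$ request the first $K$ files of $B$, and put $C_k=X_{\mathbf d}\cap(Z_k+W_{d_k})$. Decodability implies
$$Z_k+C_k=Z_k+W_{d_k}.\tag{8}$$
Let $x_a$ be the dimension of the graded piece of $X_{\mathbf d}$ in $E^{a-1}/E^a$. Let $y_a$ be the sum over $k$ of the corresponding dimensions for $C_k$. Lemma 5 and (8) give, respectively,
$$y_a\le(\tau_a+1)x_a+\xi^{\tau_a},\qquad\sum_{l\le a}y_l\ge\sum_{k=1}^Ku_k^{\tau_a}(d_k\mid T).$$
Given $T$, each $d_k$ is uniform among the other files, and these files span $L/E^a$. Hence, by (7),
$$\mathbb E\Big[\sum_{l\le a}y_l\ \Big|\ T\Big]\ge\frac1N\sum_{k=1}^K\dim\big(L/(Z_k+E^a)\big)\ge\frac1N\sum_{l\le a}(K-\tau_l)v_l .$$
The weights $1/(\tau_a+1)$ are positive and decreasing. Summation by parts therefore yields
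$$RF+\mathbb E\xi\ge\mathbb E\sum_a\frac{y_a}{\tau_a+1}\ge\frac1N\,\mathbb E\sum_av_a\frac{K-\tau_a}{\tau_a+1}.\tag{9}$$

We have $\sum_av_a=(N-|T|)F$. By (7), $\sum_a\tau_{a-1}v_a\le tNF$, and so $\sum_a(\tau_a-t)v_a\le(K+1)NF/Q$. Substitute the identity
$$\frac{K-x}{x+1}=R_t-\frac{K+1}{(t+1)^2}(x-t)+\frac{(K+1)(x-t)^2}{(t+1)^2(x+1)}$$
into (9), and use $R\le R_t+1/Q$. The result is
$$\mathbb E\sum_av_a(\tau_a-t)^2=O^*(NF/Q).$$

The number $\tau=t+1/h$ is one of the thresholds. Therefore
$$\mathbb E\dim E_T^\tau=\mathbb E\Big[|T|F+\sum_{\tau_a>\tau}v_a\Big]=O^*(NF/h).$$
For each member $n$ of $B$, it follows that
$$\mathbb E\big[F-u_0^\tau(n\mid T)\big]\le\frac{\mathbb E\dim E_T^\tau}{N}=O^*(F/h).$$
Hence some outcome makes the nonnegative quantity $\xi^\tau+\sum_{n\in B}\big(F-u_0^\tau(n\mid T)\big)$ equal to $O^*(F/h)$. This outcome has the required properties. ∎

### B. Proof of Theorem 2

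Take $T$, $B$ and $\tau$ from Lemma 6, and identify $B$ with $\mathbb Z_{2K+1}$. In this subsection the error parameter is $F/h$.

For $n\in B$, let $L_n=L/E^\tau_{T\cup B\setminus\{n\}}$, and let $W'_n$ be the image of $W_n$ in $L_n$. Then $\dim W_n'\approx F$. For $k\in[K]$, put
$$u_k(n)=u_k^\tau(n\mid T\cup B\setminus\{n\})=\dim W'_n-z_k(W'_n).$$
By (6),
$$\sum_ku_k(n)\gtrsim(K-t)F\qquad(n\in B).\tag{10}$$

For $\mathbf d\in\mathcal D$, let $S_{\mathbf d}$ be the image of $X_{\mathbf d}$ in $L/E_T^\tau$. Let $A_{\mathbf d,j}:S_{\mathbf d}\to L_{d_j}$ be the natural projection. By (8), we can choose a subspace
$$D_k\subseteq S_{\mathbf d}\cap(\bar Z_k+\bar W_{d_k})$$
of dimension $u_k(d_k)$ that maps isomorphically onto the image of $W_{d_k}$ in $L_{d_k}/Z_k$. Here and below, $Z_k$ also denotes its image in the relevant quotient. For $k\ne j$, the file $W_{d_k}$ vanishes in $L_{d_j}$. Hence $A_{\mathbf d,j}$ is a $j$-map.

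By Lemma 5, $\mathbf S_{\mathbf d}$ is $O^*(F/h)$-bounded at level $t+1$. In particular,
$$\sum_ku_k(d_k)=\deg S_{\mathbf d}\lesssim(t+1)\dim S_{\mathbf d}\le(t+1)RF\lesssim(K-t)F.\tag{11}$$
The mean over $\mathbf d\in\mathcal D$ of the left side of (11) equals the mean over $n\in B$ of the left side of (10). Both index sets have size $O^*(1)$. So (10) and (11) hold with $\approx$ throughout. This proves C2, and it shows that $\deg W'_n\approx tF$.

Let $V_n\subseteq L_n$ be the sum of $W'_n$ and the images of all $A_{\mathbf d,j}$ with $d_j=n$. Its dimension is $O^*(F)$, so by (6) it is $O^*(F/h)$-bounded at level $t$.

Let $I$ be one of these images, and apply Lemma 2(b). The space $I$ is $O^*(F/h)$-tight, $z_j(I)\approx0$, and $\dim I\approx\dim A_{\mathbf d,j}D_j=u_j(n)$. Moreover, $W'_n\subseteq I+Z_j$. Lemma 2(a) now gives
$$\dim(I+W'_n)\le\dim I+z_j(I+W'_n)\lesssim u_j(n)+z_j(W'_n)=\dim W'_n .$$
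There are $O^*(1)$ images, so $\dim(V_n/W'_n)\approx0$. This proves C1. Finally, the rank of $A_{\mathbf d,j}$ is at least
$$\dim D_j=u_j(n)\approx\dim V_n-z_j(V_n),$$
which proves C3. ∎

## V. The Size of an Exchange Family

**Theorem 3.** An exchange family of size $F$ and error $\eta\le F$ satisfies
$$F\ge\left(1-O^*\big(\sqrt{\eta/F}\big)\right)\binom Kt .$$

Theorems 2 and 3 imply Theorem 1. If the error in Theorem 2 exceeds $F$, then Theorem 1 is trivial for a large enough $C$.

The rest of this section proves Theorem 3. The family contains $O^*(1)$ systems, each with its own level $b\in\{t,t+1\}$. By C1–C3, each has dimension $O^*(F)$. Put $\zeta=\sqrt{\eta F}\ge\eta$.

### A. Cutting All the Systems

Lemma 3 applies to every system, with error $4\eta$. For $\mathbf V_n$, take $I_k$ to be the image of a map $A_{\mathbf d,k}$ with $d_k=n$. For $\mathbf S_{\mathbf d}$, take $I_k=\ker A_{\mathbf d,k}$. In both cases the hypotheses follow from Lemma 2(b) and C3. Thus there is $\eta'=O^*(\eta)$ such that each of the $K$ distinguished subspaces of each system is $\eta'$-tight.

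We process the users one at a time. To process user $i$, replace each system $\mathbf V$ of the family by $V'\oplus V/V'$, where $V'$ is its $i$-cut at its own level. All $K$ distinguished subspaces are retained. By Lemma 4(c), the maps belonging to the unprocessed users induce $j$-maps on the new systems.

After $r$ steps, each system is a direct sum of *cells* indexed by $c\in\{0,1\}^r$. A cut splits the cell $c$ into the subspace $c1$ and the quotient $c0$. The remaining maps send each cell to the cell with the same index.

A step preserves the dimension of each system and of each distinguished subspace. By (2), it does not decrease the degree of a distinguished subspace. Hence (5) gives, for each system at every stage,
$$\sum_{i=1}^K\delta_i\le\Phi-b\deg V+K\eta'\le\operatorname{Var}+K(\eta+\eta').$$
Let $\Gamma_r$ be the sum of the right side over all systems after $r$ steps. Initially each system has $\sum_av_a|\tau_a-b|\le3\eta$, so $\Gamma_0=O^*(\eta)$.

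Among the $K-r$ unprocessed users, choose the next user $i$ so that the sum of $\delta_i$ over all systems is at most $\Gamma_r/(K-r)$. By Lemma 4(a),
$$\Gamma_{r+1}\le\Big(1+\frac2{K-r}\Big)\Gamma_r,\qquad\text{and hence}\qquad\Gamma_r\le\binom{K+2}2\Gamma_0=O^*(\eta).$$

By Cauchy–Schwarz and Lemma 4(b), the following hold at all stages, with constants independent of the stage.

- P1. Each system has $\sum_av_a|\tau_a-b|=O^*(\zeta)$. In particular, it is $O^*(\zeta)$-balanced. The sum over its cells of $|\deg-b\dim|$ is also $O^*(\zeta)$.
- P2. Each $i$-cut satisfies $\big(\dim V'-z_i(V')\big)+z_i(V/V')=O^*(\zeta)$.

### B. The Ranks Survive

Let $A$ be the current map of a user $j$ that is still unprocessed after the $i$-cut, and let $I$ be its image. The cut lowers the rank of $A$ by exactly
$$\dim(I\cap V')-\dim AS'.$$
By P2, this is at most $z_i(I)-\dim AD_i+O^*(\zeta)$. By P1 and (3), it is therefore $O^*(\zeta)$.

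This estimate does not depend on the rank lost earlier. So C3 holds at every stage, for all unprocessed users, with error $O^*(\zeta)$.

### C. Counting the Cells

Fix a stage $r$, and let $J$ be the set of unprocessed users. For $c\in\{0,1\}^r$, let $|c|$ be its number of ones, and define:

- $v_n(c)$ and $s_{\mathbf d}(c)$, the dimensions of the cell $c$ in $\mathbf V_n$ and in $\mathbf S_{\mathbf d}$;
- $x_{j,\mathbf d}(c)$, the dimension of the $j$-th subspace in the cell $c$ of $\mathbf S_{\mathbf d}$;
- $y_{j,n}(c)$, the codimension of the $j$-th subspace in the cell $c$ of $\mathbf V_n$.

Write $f\simeq g$ if $\sum_c|f(c)-g(c)|=O^*(\zeta)$.

For $j\in J$, consider the map $D_j\to V_{d_j}/Z_j$ induced by $A_{\mathbf d,j}$. By (3) and C3, its kernel and cokernel have dimension $O^*(\zeta)$. It respects the cells, so
$$x_{j,\mathbf d}\simeq y_{j,d_j}\qquad(j\in J).\tag{12}$$
By P2, up to a total error $O^*(\zeta)$, the subspace of a processed user fills the cells in which that user's bit is 1 and vanishes in the others. Later cuts preserve this, because dimensions add. Together with P1, this gives
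$$\sum_{j\in J}x_{j,\mathbf d}(c)\simeq(t+1-|c|)\,s_{\mathbf d}(c),\qquad\sum_{j\in J}y_{j,n}(c)\simeq(K-r-t+|c|)\,v_n(c).\tag{13}$$

Let $i$ be the next user. By P2 and (12),
$$s_{\mathbf d}(c1)\simeq x_{i,\mathbf d}(c)\simeq y_{i,d_i}(c)\simeq v_{d_i}(c0).$$
Now apply (12) and (13) at stage $r+1$ to the cells $c1$. We obtain the key relation
$$(t-|c|)\,v_{d_i}(c0)\simeq\sum_{j\in J\setminus\{i\}}y_{j,d_j}(c1).\tag{14}$$

We draw two conclusions from (14). Let $\bar v$ be the mean of $v_n$ over $n\in B$.

First, average (14) over the cyclic requests and use (13) at stage $r+1$. This gives $(t-|c|)\bar v(c0)\simeq(K-r-t+|c|)\bar v(c1)$, that is,
$$\bar v(c1)\simeq\frac{t-|c|}{K-r}\,\bar v(c).\tag{15}$$

Second, the right side of (14) does not involve $d_i$. Any two files $n,n'\in\mathbb Z_{2K+1}$ are both avoided by some cyclic request. Replacing its $i$-th entry by $n$ or by $n'$ gives two members of $\mathcal D$. Hence $v_n(c0)\simeq\bar v(c0)$ on the indices with $|c|\ne t$. On the indices with $|c|=t$, (15) gives $v_n(c1)\simeq0\simeq\bar v(c1)$.

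Since $v_n(c)=v_n(c0)+v_n(c1)$, the distance $\sum_c|v_n(c)-\bar v(c)|$ increases by at most $O^*(\zeta)$ in each step. By C1 it starts at $O^*(\zeta)$. Thus $v_n\simeq\bar v$ at every stage.

Let $\pi(c)$ be the probability that a uniform $t$-subset of $[K]$ has indicator $c$ on the processed users. Then
$$\pi(c1)=\theta_c\,\pi(c),\qquad\pi(c0)=(1-\theta_c)\,\pi(c),$$
where $\theta_c$ is $(t-|c|)/(K-r)$ clipped to $[0,1]$. Because $0\le\bar v(c1)\le\bar v(c)$, relation (15) remains true with $\theta_c$ as its coefficient. So $\sum_c|\bar v(c)-F\pi(c)|$ also starts at $O^*(\zeta)$ and increases by at most $O^*(\zeta)$ in each step.

After $K$ steps, $\pi$ is the uniform distribution on the words of weight $t$, and
$$\sum_{c\in\{0,1\}^K}|v_n(c)-F\pi(c)|=O^*(\zeta).$$
Each empty cell of weight $t$ contributes $F/\binom Kt$ to this sum. Each nonempty cell has dimension at least 1. Therefore
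$$F+\eta\ge\dim V_n\ge\big(1-O^*(\zeta/F)\big)\binom Kt ,$$
which proves Theorem 3. ∎

## VI. Comparison With Known Schemes

Let $M/N=1/q$ for a fixed integer $q\ge2$. Let $K$ be a multiple of $q(q+1)$, and let $N\ge K^c$. Table I compares Corollary 1 with the known schemes.

**Table I.** Rate and subpacketization for $t=K/q$.

| Scheme | Placement | $R-R_t$ | $F$ |
|---|---|---|---|
| MN [1] | uncoded | $0$ | $\binom K{K/q}$ |
| Yan et al. [2] | uncoded | $(q-1)/(t+1)$ | $q^{K/q-1}$ |
| Cheng et al. [9] | linear | $(q-1)/(t+1)$ | $q^{K/(q+1)}$ |
| Any linear scheme | linear | $\le K^{-c}$ | $\ge(1-1/K)\binom K{K/q}$ |

The first row shows that the lower bound is tight up to the factor $1-1/K$. The next two rows show that a rate gap of order $1/K$ already permits an exponentially smaller $F$. Thus the inverse-polynomial tolerance in Corollary 1 is best possible up to the value of $c$, which we have not optimized.

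Some hypothesis on $N$ is also necessary. For $N=1$, uncoded delivery attains the rate $1-t/K\le R_t$ with $K$ packets.

## VII. Conclusions

We proved that, for polynomially large libraries, the subpacketization of the MN scheme is asymptotically optimal among all linear schemes whose rate is polynomially close to its own. The exponential cost identified in [2] is therefore not caused by uncoded placement or by one-shot delivery. Linear coding can reduce it appreciably only by giving up rate.

Our result does not determine the whole tradeoff. It gives no bound when the rate gap is of order $1/K$ or larger, and it does not cover nonlinear schemes. In particular, it remains open whether every linear scheme at the rate $N/M-1$ of [2] and [9] needs exponentially many packets.
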